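\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OC}{\mathcal{O}(\mathcal{C})}
\newcommand{\Z}{\mathbb{Z}}

\title{All decomposable plane curves are quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a plane curve $\mathcal{C}$ with equation $g(x)=f(y)$, Brown and Tabiri attached a pointed affine Hopf algebra $A(g,f)$. They proved that $\OC$ is a quantum homogeneous space of $A(g,f)$ provided that each of the two polynomials is a monomial or of degree at most 5, and conjectured that this proviso is unnecessary. We give a short proof of their theorem which also proves the conjecture. The reduction calculations of the original proof are replaced by one explicit $A(g,f)$-module.
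\end{abstract}

\maketitle

\section*{$0$. Introduction}

\subsection{}
Let $k$ be a field. A subalgebra $B$ of a Hopf $k$-algebra $H$ is a \emph{right coideal subalgebra} if $\Delta(B)\subseteq B\otimes H$. It is a \emph{quantum homogeneous space} of $H$ if, in addition, $H$ is faithfully flat over $B$ on both sides. Since $H$ need not be commutative when $B$ is, the coordinate ring of a singular variety can have this property. Kr\"ahmer and Tabiri \cite{KT} asked which affine varieties arise in this way.

\subsection{}\label{setup}
This paper concerns the \emph{decomposable} plane curves $\mathcal{C}$, those with an equation $g(x)=f(y)$ for nonconstant polynomials $g$ and $f$. Put
\[
\OC \;:=\; k[X,Y]/\langle g(X)-f(Y)\rangle .
\]
We assume throughout that $g(0)=f(0)=0$.

These conventions lose nothing in the setting of Brown and Tabiri \cite{BT}, where $k$ is algebraically closed of characteristic 0. There the curve has a point $(x_0,y_0)$, and moving it to the origin, as they do in \cite[\S6]{BT}, replaces $g(t)$ and $f(t)$ by $g(t+x_0)-g(x_0)$ and $f(t+y_0)-f(y_0)$. Moreover $\OC$ is then the ring of regular functions on the curve, because a repeated factor of $g(X)-f(Y)$ would divide both $g'(X)$ and $f'(Y)$.

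\subsection{}
We prove the following result about the algebra $A(g,f)$ of \cite{BT}, whose definition is recalled in \S\ref{gens}.

\begin{theorem}[= Theorem \ref{final}]\label{main}
Let $k$ be any field and let $g,f\in k[t]$ be nonconstant, with $g(0)=f(0)=0$. Then $\OC$ is a quantum homogeneous space of the pointed affine Hopf algebra $A(g,f)$. In fact $A(g,f)$ is free as a left and as a right $\OC$-module.
\end{theorem}

The closest earlier result is the main theorem of Brown and Tabiri \cite[Theorem 0.1]{BT}. It gives the first conclusion, for $k$ algebraically closed of characteristic 0, under their hypothesis {\bf (H)} that each of $g$ and $f$ is a power of the variable or of degree at most 5. Theorem \ref{main} contains that result and confirms their conjecture that {\bf (H)} can be dropped. Before \cite{BT}, the cusps $y^m=x^n$ had been treated by Goodearl and Zhang \cite[Construction 1.2]{GZ}, and the nodal cubic in \cite{KT} and \cite{KM}.

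\subsection{Proof of Theorem \ref{main}}
The difficulty is to show that the natural map $\OC\to A(g,f)$ is injective. For degrees up to 5, this is done in \cite{BT} by finding a basis with the Diamond Lemma, at the cost of long calculations. But injectivity needs only a module on which $\OC$ acts faithfully. We write the defining relations as identities of the form
\[
g(x+ta)=g(x)+g(t)a^n ,
\]
and read off such a module from the roots of $g(t)$ and of $g(t)-c$, where $c$ is the common value of $g$ and $f$ in $\OC$. The same identities give the coproduct by a single substitution. The module also shows that $\OC$ contains no grouplike element except 1, and freeness follows from this.

Several ingredients have earlier sources. For the nodal cubic, a version of the above identity with a fixed scalar in place of $t$ was noticed in \cite{KT}. Identities of this kind are the usual way to define generalised Clifford algebras \cite{Ch}, \cite{CK}. Our module adapts the familiar cyclic bidiagonal matrix whose determinant is a difference of two products; compare the use of cyclic matrices for Clifford modules in \cite{Ch}, \cite{BH}. The last step, Lemma \ref{free}, is a special case of Masuoka's results in \cite{Ma}, on which \cite{BT} also relies. We include its short proof.

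\subsection{Layout and notation}\label{facts}
The Hopf structure is obtained in \S1, the embedding in \S2 and freeness in \S3. Two illustrations, not needed for the proof, form \S4. Tensor products are over $k$, and $t$ is always a central indeterminate. We quote only the following textbook facts about a coalgebra $C$.
\begin{enumerate}
\item[(F1)] If $C$ is the union of subspaces $D_0\subseteq D_1\subseteq\cdots$ with $\Delta(D_d)\subseteq\sum_{i=0}^d D_i\otimes D_{d-i}$ for all $d$, then $D_0$ contains the coradical of $C$ \cite[Lemma 5.3.4]{Mo}.
\item[(F2)] A linear map from $C$ to an algebra is convolution invertible if its restriction to the coradical is \cite[Lemma 5.2.10]{Mo}.
\item[(F3)] If $C$ is pointed, every nonzero right $C$-comodule has an element $v\neq0$ whose coaction is $v\otimes h$ with $h$ grouplike. (Take $v$ in a simple subcomodule; see \cite[Theorem 3.2.11(d)]{Ra2}.)
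\end{enumerate}

\section{The Hopf algebra $A(g,f)$}

\subsection{Generators and relations}\label{gens}
Let $g$ and $f$ be as in \S\ref{setup}, of degrees $n$ and $m$. The $k$-algebra $A:=A(g,f)$ has generators $x,a^{\pm1},y,b^{\pm1}$ and relations
\begin{gather}
[x,y]=[x,b]=[a,y]=[a,b]=0, \label{R1}\\
g(x+ta)=g(x)+g(t)a^n,\qquad f(y+tb)=f(y)+f(t)b^m, \label{R2}\\
g(x)=f(y),\qquad a^n=b^m. \label{R3}
\end{gather}
Here (\ref{R2}) means that the coefficients of each power of $t$ are equated.

This is exactly the algebra of \cite[\S5.1]{BT}. Indeed, write $g(t)=\sum_{i=1}^n r_it^i$, and let $P(j,\ell)$ be the sum of all words with $j$ letters $a$ and $\ell$ letters $x$. In $g(x+ta)-g(x)-g(t)a^n$ the coefficients of $t^0$ and $t^n$ vanish identically. For $0<j<n$ the coefficient of $t^j$ is
\[
\sum_{i=j}^n r_iP(j,i-j)-r_ja^n,
\]
which is the relator $\sigma_j$ of \cite[\S1.1]{BT}. The same holds for $f$.

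\subsection{$A(g,f)$ is a pointed Hopf algebra}
The next result is due to Brown and Tabiri. The form (\ref{R2}) of the relations shortens its proof.

\begin{proposition}\label{hopf}
Let $A$ be as in \S\ref{gens}.
\begin{enumerate}
\item[(i)] $A$ is a bialgebra in which $a$ and $b$ are grouplike, $\varepsilon(x)=\varepsilon(y)=0$, and
\[
\Delta(x)=1\otimes x+x\otimes a,\qquad \Delta(y)=1\otimes y+y\otimes b .
\]
\item[(ii)] $A$ is a pointed Hopf algebra, and its grouplikes are the elements $a^ib^j$ with $i,j\in\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We check that the proposed values of $\Delta$ on the generators satisfy the relations. This is clear for (\ref{R1}). The element $(x+ta)\otimes1$ commutes with $1\otimes A$, so there is an algebra homomorphism $A[t]\to(A\otimes A)[t]$ with $t\mapsto(x+ta)\otimes1$ and $w\mapsto1\otimes w$ for $w\in A$. It sends $x+ta$ to
\[
1\otimes x+(x+ta)\otimes a=\Delta(x)+t\Delta(a).
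\]
Applying it to (\ref{R2}), and then using (\ref{R2}) in the first tensor factor, gives
\begin{align*}
g\big(\Delta(x)+t\Delta(a)\big)&=1\otimes g(x)+g(x+ta)\otimes a^n\\
&=1\otimes g(x)+g(x)\otimes a^n+g(t)\Delta(a)^n .
\end{align*}
At $t=0$ this reads $g(\Delta(x))=1\otimes g(x)+g(x)\otimes a^n$. These two formulae and their analogues for $f$ show that $\Delta$ respects (\ref{R2}) and (\ref{R3}). The values of $\varepsilon$ satisfy the relations because $g(0)=f(0)=0$. Coassociativity and the counit axiom hold on the generators, and so on $A$.

(ii) Let $D_d$ be the span of the words in the generators with at most $d$ letters from $\{x,y\}$. By (i), these spaces satisfy the hypothesis of (F1). As $D_0$ is spanned by the grouplikes $a^ib^j$, it equals the coradical. Hence $A$ is pointed and has no other grouplikes. On $D_0$ the identity map has the convolution inverse $a^ib^j\mapsto a^{-i}b^{-j}$, so $A$ has an antipode by (F2).
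\end{proof}

\section{The embedding of $\OC$ in $A(g,f)$}

\subsection{The module $V$}\label{mod}
Write $\xi,\eta$ for the images of $X,Y$ in $\OC$, put $c:=g(\xi)=f(\eta)$, and let $r,s\in k$ be the leading coefficients of $g,f$. Choose a commutative ring $K\supseteq\OC$ over which there are factorisations
\begin{align*}
g(t)-c&=r\prod_{i\in\Z/n\Z}(t-\xi_i), & g(t)&=r\prod_{i\in\Z/n\Z}(t-\lambda_i),\\
f(t)-c&=s\prod_{j\in\Z/m\Z}(t-\eta_j), & f(t)&=s\prod_{j\in\Z/m\Z}(t-\mu_j),
\end{align*}
with
\begin{equation}\label{first}
\xi_0=\xi,\qquad \eta_0=\eta,\qquad \lambda_0=\mu_0=0 .
\end{equation}
To obtain $K$, divide out the four linear factors prescribed by (\ref{first}) and adjoin the remaining roots one at a time. This is possible because a commutative ring $R$ embeds in $R[u]/\langle p(u)\rangle$ whenever $p$ is monic of positive degree.

Let $V$ be the free $K$-module with basis $e_{i,j}$ indexed by the group $\Z^2/\Z(n,-m)$, so that $e_{i+n,j}=e_{i,j+m}$. A basis element determines $i$ modulo $n$ and $j$ modulo $m$. We can therefore define $K$-linear operators on $V$ by
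\begin{equation}\label{action}
\begin{aligned}
a\,e_{i,j}&=e_{i+1,j}, &\qquad x\,e_{i,j}&=\xi_i\,e_{i,j}-\lambda_i\,e_{i+1,j},\\
b\,e_{i,j}&=e_{i,j+1}, &\qquad y\,e_{i,j}&=\eta_j\,e_{i,j}-\mu_j\,e_{i,j+1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{module}
The operators (\ref{action}) make $V$ a left $A$-module.
\end{lemma}

\begin{proof}
The operators $a$ and $b$ are invertible, and $a^n=b^m$. The formulae for $x,a$ involve only the first index and those for $y,b$ only the second, so (\ref{R1}) holds. The $K[t]$-linear operator $z:=x+ta$ on $V[t]$ satisfies
\[
(z-\xi_i)\,e_{i,j}=(t-\lambda_i)\,e_{i+1,j}.
\]
Apply this $n$ times. Since $i,\dots,i+n-1$ run through all residues modulo $n$,
\begin{align*}
\big(g(z)-c\big)e_{i,j}&=r\,(z-\xi_{i+n-1})\cdots(z-\xi_i)\,e_{i,j}\\
&=r\,(t-\lambda_{i+n-1})\cdots(t-\lambda_i)\,e_{i+n,j}\;=\;g(t)\,a^ne_{i,j}.
\end{align*}
Thus $g(x+ta)=c+g(t)a^n$, and in the same way $f(y+tb)=c+f(t)b^m$. Putting $t=0$ gives $g(x)=c=f(y)$. Hence (\ref{R2}) and (\ref{R3}) hold.
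\end{proof}

\subsection{The subalgebra generated by $x$ and $y$}\label{sub}
Let $B$ be the subalgebra of $A$ generated by $x$ and $y$. It is a right coideal subalgebra, as $\Delta(x),\Delta(y)\in B\otimes A$. By (\ref{R1}) and (\ref{R3}) there is a surjective algebra homomorphism $\varphi:\OC\to B$ with $\varphi(\xi)=x$ and $\varphi(\eta)=y$.

\begin{proposition}\label{embed}
With this notation:
\begin{enumerate}
\item[(i)] $\varphi$ is an isomorphism;
\item[(ii)] the only grouplike element of $A$ lying in $B$ is $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (\ref{first}) and (\ref{action}), $xe_{0,0}=\xi e_{0,0}$ and $ye_{0,0}=\eta e_{0,0}$. Hence
\begin{equation}\label{eigen}
\varphi(p)\,e_{0,0}=p\,e_{0,0}\qquad\text{for all }p\in\OC\subseteq K .
\end{equation}
Since $e_{0,0}$ belongs to a $K$-basis of $V$, $\varphi(p)=0$ forces $p=0$.

(ii) By Proposition \ref{hopf}(ii), a grouplike has the form $a^ib^j$. If it lies in $B$, then $e_{i,j}=a^ib^je_{0,0}\in Ke_{0,0}$ by (\ref{eigen}). So $(i,j)\in\Z(n,-m)$, and $a^ib^j=1$ by (\ref{R3}).
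\end{proof}

\section{Freeness of $A(g,f)$ over $\OC$}

\subsection{Coideal subalgebras of pointed Hopf algebras}
Neither the next lemma nor its method is new. It is a case of a theorem of Masuoka \cite{Ma}, which extends work of Radford \cite{Ra1} and Takeuchi \cite{Ta}. See \cite{Na} for a more general result proved along the same lines.

\begin{lemma}\label{free}
Let $H$ be a pointed Hopf algebra, and let $B$ be a right coideal subalgebra whose only grouplike element is $1$. Then $H$ is free as a left and as a right $B$-module.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a subset $E\subseteq H$ which is maximal subject to two conditions: $E$ is left linearly independent over $B$, and its left $B$-span $N$ is a right coideal. Suppose that $N\neq H$. Applying (F3) to $H/N$ gives $v\in H\setminus N$ and a grouplike $h$ with $\Delta(v)\in v\otimes h+N\otimes H$. For $p\in B$, write $\Delta(p)=\sum_\ell p_\ell\otimes q_\ell$ with $p_\ell\in B$ and the $q_\ell$ linearly independent over $k$. Then
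\begin{equation}\label{cong}
\Delta(pv)\equiv\sum_\ell p_\ell v\otimes q_\ell h \pmod{N\otimes H}.
\end{equation}
In particular $N+Bv$ is a right coideal.

Let $J:=\{p\in B: pv\in N\}$. If $p\in J$, the left side of (\ref{cong}) lies in $N\otimes H$. The $q_\ell h$ are linearly independent, since $h$ is a unit, so every $p_\ell$ lies in $J$. Thus $J$ is a right coideal. If $J\neq0$, then (F3) gives $0\neq p\in J$ with $\Delta(p)=p\otimes h'$ and $h'$ grouplike. Applying $\varepsilon\otimes\mathrm{id}$ yields $p=\varepsilon(p)h'$, so $h'\in J\subseteq B$. By hypothesis $h'=1$, which contradicts $v\notin N$.

Hence $J=0$, and $E\cup\{v\}$ satisfies both conditions, contrary to the maximality of $E$. So $N=H$, and $E$ is a basis of $H$ as a left $B$-module. For the right module structure, repeat the argument with right spans, using $\Delta(vp)\equiv\sum_\ell vp_\ell\otimes hq_\ell$.
\end{proof}

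\subsection{The main theorem}

\begin{theorem}\label{final}
Let $g$ and $f$ be as in \S\ref{setup}. Then $A(g,f)$ is a pointed affine Hopf algebra which contains $\OC$ as a right coideal subalgebra and is free over it on both sides. In particular, $\OC$ is a quantum homogeneous space of $A(g,f)$.
\end{theorem}

\begin{proof}
The algebra $A(g,f)$ is affine by definition, and is a pointed Hopf algebra by Proposition \ref{hopf}. Proposition \ref{embed} identifies $\OC$ with the right coideal subalgebra $B$ of \S\ref{sub}, and shows that Lemma \ref{free} applies to $B$. Finally, a nonzero free module is faithfully flat.
\end{proof}

\begin{remark}
The algebra $A(x,a,g)$ of \cite{BT} is generated by $x$ and $a^{\pm1}$ subject to the first identity in (\ref{R2}). It maps to $A(g,f)$, in which $x$ is transcendental over $k$ by Proposition \ref{embed}(i). So $k[x]$ embeds in $A(x,a,g)$ for every $g$, which settles the question left open in \cite[Remark 1.7]{BT}.
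\end{remark}

\section{Examples}

\subsection{Powers of the variable}
Let $g(t)=t^n$, and suppose that $k$ contains a primitive $n$th root of unity $q$. In \S\ref{mod} we may take $\lambda_i=0$ and $\xi_i=q^i\xi$ for all $i$. Then $x$ is diagonal and $xa=qax$ on $V$. This is the quantum plane relation on which the treatments of monomials in \cite{GZ} and \cite[\S3]{BT} rest. For general $g$, the terms $\lambda_ie_{i+1,j}$ in (\ref{action}) supply the necessary correction.

\subsection{The nodal cubic}
Let $g(t)=t^3+t^2$ and $f(t)=t^2$. The identities (\ref{R2}) become
\[
ax^2+xax+x^2a+ax+xa=0,\qquad a^2x+axa+xa^2=a^3-a^2,\qquad by+yb=0,
\]
as in \cite{KT} with the node as base point. The second relation is easily seen directly on $V$. By (\ref{action}),
\[
(a^2x+axa+xa^2)\,e_{i,j}=(\xi_0+\xi_1+\xi_2)\,e_{i+2,j}-(\lambda_0+\lambda_1+\lambda_2)\,e_{i+3,j},
\]
and both sums of roots equal $-1$.

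\end{document}
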